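\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Power}{\mathcal P}
\newcommand{\Var}{\mathbf V}
\newcommand{\two}{\mathbf 2}
\newcommand{\ret}{\lhd}
\newcommand{\down}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Retracts of posets]{Retracts of posets: representations by irreducibles need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duffus and Rival (1981) proposed to classify posets by means of retracts and direct products. They asked whether every poset is a retract of a product of its irreducible retracts, in analogy with Birkhoff's subdirect representation theorem. We show that the answer is negative. Our first example is a countable poset. The second is a distributive lattice with the selection property, namely an $F_\sigma$ ideal of subsets of $\omega$, whose only non-trivial irreducible retracts are the chains $\two$ and $\omega$. Each example generates an order variety which is not generated by its irreducible members.
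\end{abstract}

\maketitle

\section{Introduction}

Write $P\ret Q$ when the poset $P$ is a \emph{retract} of the poset $Q$, that is, when the identity of $P$ is a composite of order-preserving maps $P\to Q\to P$. A \emph{representation} of $P$ is a family $(P_i)_{i\in I}$ such that $P_i\ret P$ for each $i$ and $P\ret\prod_{i\in I}P_i$. The poset $P$ is \emph{irreducible} if it is a retract of some member of each of its representations. An \emph{order variety} is a class of posets which contains all products and all retracts of its members. These notions are the basis of the structure theory of D.~Duffus and I.~Rival \cite{D-R}. In that theory the irreducible posets are meant to play the part of the subdirectly irreducible algebras, and so one needs a counterpart of Birkhoff's theorem \cite{B}. Duffus and Rival asked:
\begin{quote}
Does every poset have a representation by irreducibles?
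\end{quote}

Finite posets have one, by induction on their size. So do the retracts of products of chains, by the work of Duffus and M.~Pouzet \cite{D-P}, and these include all countable lattices (Pouzet and Rival \cite{P-R}). Two other problems from \cite{D-R}, on finite irreducibles and on uniqueness of representations, were solved by L.~Z\'adori \cite{Z}. The analogous existence question for monounary algebras was studied by D.~Jakub\'{\i}kov\'a-Studenovsk\'a \cite{J1,J2}. To our knowledge the question for posets has remained open. We answer it in the negative, and the answer does not change if the irreducible factors may be taken anywhere in the variety generated by the poset.

\begin{theorem}\label{countable}
There is a countable connected poset $T$ which has no representation by irreducibles. Moreover, the order variety generated by $T$ is not generated by its irreducible members.
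\end{theorem}

One might still hope for a positive answer within a well-behaved class. Rival and R.~Wille \cite{R-W} proved that a poset is a retract of a product of chains exactly when it has both the \emph{selection property} and the \emph{chain-gap property}. Duffus, C.~Laflamme and Pouzet \cite{D-L-P} completed the proof that these two properties are independent. Our second example shows that the selection property alone does not give a representation by irreducibles, even for distributive lattices. Such an example cannot be countable, by the results just mentioned.

Define integers $s_n$, $k_n$ and intervals $I_n$ of $\omega$ by
\[
s_0:=0,\qquad k_n:=2^{s_n+1},\qquad s_{n+1}:=s_n+k_n^{\,n},\qquad I_n:=[s_n,s_{n+1}).
\]
Let
\[
\I:=\{X\subseteq\omega:\ \text{there is $c<\omega$ such that $|X\cap I_n|\le k_n^{\,c}$ for all $n$}\}.
\]
This is an $F_\sigma$ ideal of subsets of $\omega$. Ordered by inclusion, it is a distributive lattice.

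\begin{theorem}\label{ideal}
The lattice $\I$ has the selection property and is not a retract of a product of chains. Up to isomorphism, its irreducible retracts with more than one element are the two-element chain $\two$ and the chain $\omega$. In particular, $\I$ has no representation by irreducibles. Moreover, the order variety generated by $\I$ is not generated by its irreducible members.
\end{theorem}

The first construction also applies to reflexive graphs (Corollary \ref{graphs}). The second yields $2^{\aleph_0}$ order varieties of lattices which are not generated by their irreducible members (Corollary \ref{many}). No set-theoretic hypothesis beyond ZFC is used.

\section{Preliminaries}

Posets are non-empty, and every map between posets is understood to be order-preserving. If $f$ takes its values in a product, then $f_i$ is its $i$-th coordinate. A map $\varphi:P^J\to P$ is \emph{idempotent} if it sends each constant family to its value. A poset is \emph{connected} if its comparability graph is. For $A\subseteq P$, we let $\down A$ be the set of elements lying below some member of $A$. We call $A$ \emph{bounded} if it has an upper bound in $P$.

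The variety generated by a class of posets consists of the retracts of products of members of the class. We write $\Var(P)$ for the variety generated by $P$. Thus $\Var(P)$ is generated by its irreducible members if and only if $P$ is a retract of a product of irreducible members of $\Var(P)$. This holds whenever $P$ has a representation by irreducibles.

We use the terminology of \cite{D-L-P} for gaps. Let $A,B\subseteq P$ be such that every element of $A$ is below every element of $B$. The pair $(A,B)$ is \emph{separable} if some element lies above $A$ and below $B$, and it is a \emph{gap} otherwise. In particular, $(A,\emptyset)$ is a gap exactly when $A$ is unbounded. A poset $Q$ \emph{preserves} a gap of $P$ if some map $P\to Q$ carries it to a gap. The \emph{chain-gap property} requires that every gap be preserved by a chain. The \emph{selection property} requires that a separating element can be chosen for each separable pair in a monotone way. Here $(A,B)\le(A',B')$ means that $A\subseteq\down A'$ and that each member of $B$ is above a member of $B'$.

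\begin{lemma}\label{basic}
Let $A$ be an unbounded subset of $P$.
\begin{enumerate}
\item If $R\ret Q$ and $R$ preserves $(A,\emptyset)$, then so does $Q$.
\item If a retract of $\prod_iQ_i$ preserves $(A,\emptyset)$, then so does some $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map with a left inverse sends unbounded sets to unbounded sets. A subset of a product is bounded if and only if all its projections are.
\end{proof}

Call a poset $Q$ \emph{bounded-complete} if each bounded subset of $Q$, including the empty one, has a supremum. Products and retracts of bounded-complete posets are bounded-complete. Such a poset has the selection property, since we may choose $\sup A$ for the pair $(A,B)$. If it has more than one element, then $\two$ is a retract of it.

For $Q$ bounded-complete and $B\subseteq Q$, let $Q_B$ be the set of suprema of bounded subsets of $B$. Then $B\subseteq Q_B$, and
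\[
\rho_B(x):=\sup\{b\in B: b\le x\}
\]
defines a retraction of $Q$ onto $Q_B$.

The next lemma is a special case of the fact that posets with the selection property are absolute retracts for gap-preserving maps \cite{D-P,N-R}. We include the short proof.

\begin{lemma}\label{represent}
Let $Q$ be bounded-complete and let $f_i:Q\to R_i$, $i\in I$, be maps. Suppose that each unbounded subset of $Q$ has an unbounded image under some $f_i$. Then $Q\ret\two^Q\times\prod_{i\in I}R_i$, where $\two^Q$ is the lattice of all subsets of $Q$.
\end{lemma}

\begin{proof}
Set $\theta(x):=(\down\{x\},(f_i(x))_{i\in I})$. For $y$ in the product, set $D(y):=\{x\in Q:\theta(x)\le y\}$. The image of $D(y)$ under every $f_i$ is bounded, so $D(y)$ is bounded. The map $y\mapsto\sup D(y)$ is order-preserving. It is a left inverse of $\theta$, because $D(\theta(x))=\down\{x\}$.
\end{proof}

Some of our tools have well-known ancestors. Lemma \ref{stiff} is the argument used by Stong \cite{S} for cores of finite spaces. Lemma \ref{projective} extends to a bouquet of crowns the fact that crowns have no idempotent operations other than projections (Demetrovics and R\'onyai \cite{De-Ro}, Corominas \cite{C}). The part played by the tails in Section \ref{sec:countable} was suggested by Gowers's Banach space which is not isomorphic to its hyperplanes \cite{G}. Ideals built on rapidly growing blocks, and the pigeonhole argument which keeps different blocks apart, come from descriptive set theory; see in particular Louveau and Veli\v{c}kovi\'c \cite{L-V}.

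\section{Proof of Theorem \ref{countable}}\label{sec:countable}

For $n<\omega$, let $C_n$ be the crown on $\Z/(2n+4)\Z$ in which each even residue lies below its two neighbours. Take disjoint copies of all these crowns and identify their zeros to a single point $o$. Call the resulting poset $G$. It is countable and connected, and each of its elements is minimal or maximal. Let $p_n$ and $q_n$ be the residues $2$ and $1$ of $C_n$. Thus $p_n<q_n$, and both belong to $C_n\setminus\{o\}$. We write $p$ and $q$ for the sequences $(p_n)$ and $(q_n)$, and also for their restrictions.

For a cofinite set $M\subseteq\omega$, let $T(M)$ be the subposet of $G^M$ formed by the sequences which differ in only finitely many places from $p$, or in only finitely many places from $q$. Set
\[
T_N:=T(\{n:n\ge N\})\qquad\text{and}\qquad T:=T_0 .
\]
Each $T(M)$ is countable. It is connected, since $G$ is connected and $p<q$. For $n\in M$ we have
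\begin{equation}\label{split}
T(M)\cong G\times T(M\setminus\{n\}).
\end{equation}
We denote by $x[n{:=}a]$ the sequence obtained from $x$ by putting $a$ in place $n$.

The theorem rests on two facts about the tails $T_N$.

\begin{proposition}\label{tails}\leavevmode
\begin{enumerate}
\item For every $N$, the poset $T_N$ is not a retract of $T_{N+1}$.
\item If $T\ret\prod_{i\in I}Q_i$ with all $Q_i$ in $\Var(T)$, then $T_N\ret Q_i$ for some $N$ and some $i$.
\end{enumerate}
\end{proposition}

Let us first deduce Theorem \ref{countable}. Suppose that $T$ is a retract of a product of irreducible members of $\Var(T)$. By (2), there are an irreducible $Q\in\Var(T)$ and an integer $N$ such that $T_N\ret Q$. By (\ref{split}),
\[
G\ret T_{N+1}\ret T_N\ret Q\qquad\text{and}\qquad T\cong G^{N+1}\times T_{N+1}.
\]
Hence $T\in\Var(T_{N+1})$, and so $Q$ is a retract of a power of $T_{N+1}$. Since $T_{N+1}\ret Q$, the factors of this power form a representation of $Q$. Irreducibility gives $Q\ret T_{N+1}$. But then $T_N\ret T_{N+1}$, contrary to (1).

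The proof of Proposition \ref{tails} has three parts.

\bigskip
\noindent{\bf Part 1:} Maps into $G$.

\begin{lemma}\label{stiff}
Let $D$ be either $G$ or one of the crowns $C_n$. Let $Y$ be a connected poset and $\varphi:D\times Y\to G$. If $\varphi(\cdot,y)$ is the inclusion of $D$ in $G$ for one $y\in Y$, then it is so for all $y\in Y$.
\end{lemma}

\begin{proof}
It suffices to show that a map $h:D\to G$ which is comparable to the inclusion is equal to it. Suppose that $h(a)\ge a$ for all $a$; the other case is dual. Then $h$ fixes the maximal elements of $D$. A minimal element $a$ lies below two distinct maximal elements $b,b'$ of $D$, so $a\le h(a)\le b,b'$. Thus $h(a)$ is not maximal in $G$. It is therefore minimal, and $h(a)=a$.
\end{proof}

\begin{lemma}\label{projective}
For $1\le k<\omega$, every idempotent map $\varphi:G^k\to G$ is a projection.
\end{lemma}

\begin{proof}
Fix $n$ and set $\ell:=2n+4$. Let $\rho:G\to C_n$ be the retraction which sends all points outside $C_n$ to $o$. Order $\Z$ as a fence, each even integer lying below its two neighbours. Define $\psi:\Z^k\to C_n$ by $\psi(x):=\rho(\varphi(x\bmod\ell))$.

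For comparable $x,y\in\Z^k$, let $\delta(x,y)$ be the element of $\{-1,0,1\}$ congruent to $\psi(y)-\psi(x)$ modulo $\ell$. On three pairwise comparable points $x,y,z$ the map $\psi$ takes at most two values, and so
\begin{equation}\label{cocycle}
\delta(x,z)=\delta(x,y)+\delta(y,z).
\end{equation}
Each unit square of the grid $\Z^k$ is ordered as $\two\times\two$, so (\ref{cocycle}) shows that $\delta$ sums to zero around it. Hence there is an integer-valued function $h$ on $\Z^k$ such that $h(0)=0$ and $h(y)-h(x)=\delta(x,y)$ whenever $x$ and $y$ are neighbours in the grid. Any two comparable points are joined by a chain of such steps, so this equality holds for all comparable pairs. Note that $h\equiv\psi$ modulo $\ell$.

Let $e_1,\dots,e_k$ be the unit vectors. Since $\psi$ is invariant under translation by $\ell e_i$, the integer $d_i:=h(x+\ell e_i)-h(x)$ does not depend on $x$. It is a multiple of $\ell$, and $|d_i|\le\ell$. As $\varphi$ is idempotent, $h$ increases by $1$ at each step along the diagonal. Thus $\sum_id_i=h(\ell,\dots,\ell)=\ell$, and so $d_i=\ell$ for some $i=i(n)$. This forces $h(te_i)=t$ for $0\le t\le\ell$. In other words,
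\[
\rho(\varphi(o,\dots,o,a,o,\dots,o))=a\qquad\text{for all }a\in C_n,
\]
where $a$ is in place $i(n)$. We may omit $\rho$ here: if $a\ne o$ then $\rho^{-1}(a)=\{a\}$, and if $a=o$ we use idempotence. By Lemma \ref{stiff}, it follows that $\varphi(x)=x_{i(n)}$ for every $x\in G^k$ with $x_{i(n)}\in C_n$.

If $i(n)\ne i(m)$, then a point having $p_n$ in place $i(n)$ and $p_m$ in place $i(m)$ would be sent both to $p_n$ and to $p_m$. So $i(n)$ does not depend on $n$, and $\varphi$ is a projection.
\end{proof}

\begin{lemma}\label{injective}
Every injective map $u:G\to G$ is an automorphism, and it maps each set $C_n\setminus\{o\}$ onto itself.
\end{lemma}

\begin{proof}
The only cycles in the comparability graph of $G$ are the $C_n$, and their lengths are distinct. So $u$ permutes the vertices of each $C_n$, and also its edges. It fixes $o$, which is the only point common to two crowns.
\end{proof}

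\bigskip
\noindent{\bf Part 2:} Proof of statement (1) of Proposition \ref{tails}.

\medskip
Suppose that $\tau:T_N\to T_{N+1}$ and $\sigma:T_{N+1}\to T_N$ are such that $\sigma\circ\tau$ is the identity.

\begin{claim}\label{coordinate}
For each $n\ge N$ there are an integer $m(n)\ge N+1$ and an automorphism $u_n$ of $G$ such that $\tau_{m(n)}(x)=u_n(x_n)$ for all $x\in T_N$.
\end{claim}

\begin{proof}
Define $t:G\to T_{N+1}$ by $t(a):=\tau(p[n{:=}a])$. Choose a finite set $F$ of coordinates of $T_{N+1}$ such that, for each of the four elements $a$ of $C_0$, the sequence $t(a)$ coincides outside $F$ with $p$ or with $q$. Define $\varphi:G^F\times G\to G$ by
\[
\varphi((a_m)_{m\in F},b):=\sigma_n(y),\qquad\text{where}\quad
y_m:=\begin{cases}t_m(a_m)&\text{if }m\in F,\\ t_m(b)&\text{if }m\notin F.\end{cases}
\]
The sequence $y$ belongs to $T_{N+1}$, because it differs from $t(b)$ in finitely many places. The map $\varphi$ is idempotent, so it is a projection by Lemma \ref{projective}. When the $a_m$ are fixed and $b$ runs through $C_0$, it takes at most two values. Hence it is not the projection onto $b$, and it is the projection onto $a_m$ for some $m=m(n)\in F$.

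Since $\varphi$ depends on $a_m$ only through $t_m(a_m)$, the map $u_n:=t_m$ is injective. By Lemma \ref{injective} it is an automorphism. Now $u_n^{-1}(\tau_m(p[n{:=}a]))=a$ for all $a\in G$. By (\ref{split}) and Lemma \ref{stiff}, we get $u_n^{-1}(\tau_m(x))=x_n$ for all $x\in T_N$.
\end{proof}

The function $n\mapsto m(n)$ is injective, since distinct coordinates of a member of $T_N$ can be varied independently. By Lemma \ref{injective},
\[
\tau_{m(n)}(p)=u_n(p_n)\in C_n\setminus\{o\}.
\]
On the other hand $\tau(p)\in T_{N+1}$, so $\tau_m(p)\in C_m\setminus\{o\}$ for all large $m$. Hence there is $L>N$ such that $m(n)=n$ for all $n\ge L$. Then $n\mapsto m(n)$ injects the interval $[N,L)$ into the smaller interval $[N+1,L)$. This contradiction proves (1).

\bigskip
\noindent{\bf Part 3:} Proof of statement (2) of Proposition \ref{tails}.

\medskip
Let $J$ be the set of maps $j:T\to T$ which factor through one of the $Q_i$. Since $T$ is countable, $|J|\le2^{\aleph_0}$. We first observe that there is a map $\Phi:T^J\to T$ such that
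\begin{equation}\label{Phi}
\Phi((j(x))_{j\in J})=x\qquad\text{for all }x\in T.
\end{equation}
Indeed, each $Q_i$ is a retract of a power $T^{K_i}$. So we have maps
\[
T\longrightarrow\prod_iQ_i\longrightarrow\prod_iT^{K_i}
\]
whose composite has a left inverse $\Phi'$. Each coordinate of this composite is a member $j(i,\kappa)$ of $J$, where $i\in I$ and $\kappa\in K_i$. We set $\Phi(y):=\Phi'((y_{j(i,\kappa)})_{i,\kappa})$.

Now define $\Psi:T^J\to T$ by
\[
\Psi((x^j)_{j\in J}):=\Phi((j(x^j))_{j\in J}).
\]
By (\ref{Phi}), this map is idempotent.

\begin{claim}\label{ultra}
For each $n$ there is an ultrafilter $\U_n$ on $J$ with the following property. If a family $(x^j)_{j\in J}$ takes finitely many values, and is equal to $x$ on a member of $\U_n$, then $\Psi_n((x^j)_j)=x_n$.
\end{claim}

\begin{proof}
Consider a partition of $J$ into classes $J_1,\dots,J_k$. Restricting $\Psi$ to the families which are constant on each class, we get an idempotent map $\chi:T^k\to T$. By Lemma \ref{projective}, there is a unique $r$ such that
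\[
\chi_n(p[n{:=}a_1],\dots,p[n{:=}a_k])=a_r\qquad\text{for all }a_1,\dots,a_k\in G.
\]
The $n$-th coordinate of the $r$-th factor gives a decomposition $T^k\cong G\times Y$ with $Y$ connected. By Lemma \ref{stiff}, $\chi_n(x^1,\dots,x^k)=x^r_n$ for all $x^1,\dots,x^k\in T$. Say that $J_r$ is the \emph{chosen} class of the partition.

If one partition refines another, then identifying variables shows that the chosen class of the finer one is contained in the chosen class of the coarser one. So the chosen classes of all finite partitions form an ultrafilter, which has the required property.
\end{proof}

We also need to evaluate $\Psi$ on certain families with infinitely many values.

\begin{claim}\label{evaluate}
Let $S\in\U_n$. Suppose that $x^j\ge p$ for all $j\in J$, and that $x^j_n=a$ for all $j\in S$. Then $\Psi_n((x^j)_j)=a$.
\end{claim}

\begin{proof}
For $b\in G$, let $\varphi(b,0)$ be the value of $\Psi_n$ at the family equal to $p[n{:=}b]$ on $S$ and to $p$ elsewhere. Let $\varphi(b,1)$ be its value at the family equal to $x^j[n{:=}b]$ for $j\in S$ and to $x^j$ elsewhere. Then $\varphi:G\times\two\to G$ is order-preserving, and $\varphi(\cdot,0)$ is the identity by Claim \ref{ultra}. Lemma \ref{stiff} gives $\varphi(a,1)=a$, as required.
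\end{proof}

\begin{claim}\label{principal}
There is $j\in J$ such that $\{j\}\in\U_n$ for all but finitely many $n$.
\end{claim}

\begin{proof}
Given $S\subseteq J$, apply $\Psi$ to the family equal to $p$ on $S$ and to $q$ elsewhere. The $n$-th coordinate of the result is $p_n$ if $S\in\U_n$, and is $q_n$ otherwise. The result lies in $T$, so the set $\{n:S\in\U_n\}$ is finite or cofinite. Hence
\[
\U:=\{S\subseteq J:\ S\in\U_n\text{ for all but finitely many }n\}
\]
is an ultrafilter. We must show that it is principal.

Suppose not. A non-principal ultrafilter on a set of size at most $2^{\aleph_0}$ is not countably complete. So there are sets $S_0\supseteq S_1\supseteq\cdots$ in $\U$ with empty intersection. Choose even integers $n_0<n_1<\cdots$ such that $S_i\in\U_{n_i}$. For $j\in J$, set
\[
x^j_n:=\begin{cases}q_n&\text{if $n=n_i$ for some $i$ such that $j\in S_i$},\\ p_n&\text{otherwise}.\end{cases}
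\]
Each $j$ belongs to only finitely many $S_i$, so $x^j\in T$. Also $x^j\ge p$. Claim \ref{evaluate} with $S=S_i$ shows that $\Psi((x^j)_j)$ has the value $q_n$ at $n=n_i$. With $S=J$, it shows that the value is $p_n$ at every other $n$. This sequence does not belong to $T$, a contradiction.
\end{proof}

Take $j$ and $N$ such that $\{j\}\in\U_n$ for all $n\ge N$. Write $j=\beta\circ\alpha$, with $\alpha:T\to Q_i$ and $\beta:Q_i\to T$. For $z\in Q_i$, set $\gamma(z):=\Phi(y)$, where $y_j:=\beta(z)$ and $y_{j'}:=j'(p)$ for $j'\ne j$. Then $\gamma(\alpha(x))$ is the value of $\Psi$ at the family equal to $x$ at $j$ and to $p$ elsewhere. By Claim \ref{ultra}, it agrees with $x$ at every coordinate $n\ge N$. Therefore the composite
\[
T_N\longrightarrow T\stackrel{\alpha}{\longrightarrow}Q_i\stackrel{\gamma}{\longrightarrow}T\longrightarrow T_N
\]
is the identity, where the first map prefixes $p_0,\dots,p_{N-1}$ and the last one deletes the first $N$ coordinates. Thus $T_N\ret Q_i$. This proves Proposition \ref{tails}, and with it Theorem \ref{countable}.\qed

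\medskip
Representations, irreducibles and varieties are defined in the same way for reflexive undirected graphs, using homomorphisms and categorical products; see Nowakowski and Rival \cite{No-R}.

\begin{corollary}\label{graphs}
There is a countable connected reflexive graph whose variety is not generated by its irreducible members. In particular, this graph has no representation by irreducibles.
\end{corollary}

\begin{proof}
Replace $G$, the crowns, the fence $\Z$ and $\two$ by their comparability graphs, with loops. Define $T(M)$ as an induced subgraph of $G^M$. Read ``adjacent'' for ``comparable'', and ``$x^j$ is adjacent to $p$'' for ``$x^j\ge p$''.

In Lemma \ref{stiff}, suppose that $\varphi(\cdot,y_0)$ is the inclusion and that $y$ is adjacent to $y_0$. Then $\varphi(a,y)$ is adjacent to $a$ and to two distinct neighbours of $a$ other than $a$. Since $G$ has no triangle, $\varphi(a,y)=a$. In Lemma \ref{projective}, the absence of triangles again gives (\ref{cocycle}), and the unit cubes of $\Z^k$ are now complete graphs. The rest of the proof is unchanged.
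\end{proof}

\section{Proof of Theorem \ref{ideal}}

We call the intervals $I_n$ \emph{blocks}. For $X\in\I$, let $\|X\|$ be the least $c<\omega$ such that $|X\cap I_n|\le k_n^{\,c}$ for all $n$. Since $k_n\ge2$, we have $\|X\cup Y\|\le\max(\|X\|,\|Y\|)+1$. The ideal $\I$ contains the finite sets, and every set which meets each block at most once.

If $X\notin\I$, then for each $c$ there are infinitely many $n$ with $|X\cap I_n|>k_n^{\,c}$. So a set $X$ lies outside $\I$ if and only if there are integers $n_0<n_1<\cdots$ such that
\begin{equation}\label{positive}
|X\cap I_{n_i}|>k_{n_i}^{\,i+1}\qquad\text{for all }i.
\end{equation}
The choice of $k_n$ ensures that the interval $[0,s_n)$ has fewer than $k_n$ subsets, and hence fewer than $k_n$ elements.

A subset of $\I$ is bounded if and only if its union belongs to $\I$, and the union is then its supremum. Thus $\I$ is bounded-complete, and so is every member of $\Var(\I)$. In particular, $\I$ has the selection property.

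For $S\subseteq\omega$, set $I_S:=\bigcup_{n\in S}I_n$ and $A_S:=\{\{e\}:e\in I_S\}$. Since $|I_n|=k_n^{\,n}$, the pair $(A_S,\emptyset)$ is a gap of $\I$ whenever $S$ is infinite. For a map $g$ defined on $\I$, we abbreviate $g(\{e\})$ to $g(e)$.

\begin{definition}
A poset $Q$ \emph{detects} $S$ if there is a map $g:\I\to Q$ such that $g[A_S]$ is unbounded in $Q$.
\end{definition}

In other words, $Q$ preserves the gap $(A_S,\emptyset)$, so Lemma \ref{basic} applies to this notion.

\begin{proposition}\label{detect}\leavevmode
\begin{enumerate}
\item No chain detects $\omega$.
\item No irreducible member of $\Var(\I)$ detects $\omega$.
\item If an irreducible retract of $\I$ does not detect $\omega$, then it is a chain with at most two elements or a chain of type $\omega$.
\end{enumerate}
\end{proposition}

Here is how Theorem \ref{ideal} follows. By Lemma \ref{basic}, whenever $\I$ is a retract of a product, one of the factors detects $\omega$. By (1) the factors cannot all be chains, and by (2) they cannot all be irreducible members of $\Var(\I)$. By (2) and (3), an irreducible retract of $\I$ with more than one element is isomorphic to $\two$ or to $\omega$.

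Conversely, $\two\ret\I$, and the retract $\I_B$ with $B:=\{[0,s_n):n<\omega\}$ has type $\omega$. The chain $\two$ is clearly irreducible. So is $\omega$: any representation of $\omega$ includes a poset with no largest element, and a retract of $\omega$ with no largest element has type $\omega$.

We turn to Proposition \ref{detect}. For (1), suppose that $g$ maps $\I$ to a chain and that $g[A_\omega]$ is unbounded. Then there is a strictly increasing unbounded sequence $(g(e_i))_{i<\omega}$. Some infinite subset $X$ of $\{e_i:i<\omega\}$ meets each block at most once. But then $g(X)$ bounds the sequence, a contradiction. The other two statements need more work.

\bigskip
\noindent{\bf Part 1:} Proof of statement (2) of Proposition \ref{detect}.

\medskip
We first show that, apart from an error lying in $\I$, a self-map of $\I$ sends each singleton into its own block.

\begin{lemma}\label{rigid}
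For every map $f:\I\to\I$, the set
\[
E_f:=\bigcup_{n<\omega}\ \bigcup_{e\in I_n}\bigl(f(e)\setminus I_n\bigr)
\]
belongs to $\I$.
\end{lemma}

\begin{proof}
For each $y\in E_f$, choose an integer $\psi(y)$ outside the block of $y$ such that $y\in f(\psi(y))$. If $X\in\I$, then $\psi^{-1}(X)\subseteq f(X)$. Hence
\begin{equation}\label{pullback}
\psi^{-1}(X)\in\I\qquad\text{for all }X\in\I.
\end{equation}
Split $E_f$ into $E^+:=\{y:\psi(y)>y\}$ and $E^-:=\{y:\psi(y)<y\}$.

Each point of $\psi[E^+]\cap I_n$ is the image of a point of $[0,s_n)$, so there are fewer than $k_n$ of them. Hence $\psi[E^+]\in\I$, and (\ref{pullback}) gives $E^+\in\I$.

Suppose that $E^-\notin\I$, and choose $n_0<n_1<\cdots$ as in (\ref{positive}) for $E^-$. The function $\psi$ sends $E^-\cap I_{n_i}$ into $[0,s_{n_i})$. So there is an integer $e_i$ such that
\[
|\psi^{-1}(e_i)\cap I_{n_i}|>k_{n_i}^{\,i}.
\]
There is an infinite set $W\subseteq\omega$ such that the $e_i$, for $i\in W$, are all equal or lie in pairwise distinct blocks. Then $X:=\{e_i:i\in W\}$ belongs to $\I$ while $\psi^{-1}(X)$ does not. This contradicts (\ref{pullback}).
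\end{proof}

For the rest of Part 1, fix $Q\in\Var(\I)$. We regard $Q$ as a subset of a power $\I^K$ which retracts onto $Q$. A set $B\subseteq Q$ is then bounded in $Q$ if and only if $\bigcup\{b_\kappa:b\in B\}\in\I$ for every $\kappa\in K$.

\begin{lemma}\label{twosets}
If $Q$ detects $\omega$, then $Q$ detects two disjoint sets.
\end{lemma}

\begin{proof}
Let $g:\I\to Q$ be such that $g[A_\omega]$ is unbounded. For some coordinate $f:=g_\kappa$ we have $\bigcup_{e<\omega}f(e)\notin\I$. By Lemma \ref{rigid}, the set $Y:=\bigl(\bigcup_{e<\omega}f(e)\bigr)\setminus E_f$ does not belong to $\I$ either. By the definition of $E_f$,
\[
Y\cap I_n\subseteq\bigcup_{e\in I_n}f(e)\qquad\text{for all }n.
\]
Choose $n_0<n_1<\cdots$ as in (\ref{positive}) for $Y$. Let $S_0$ consist of the $n_i$ with $i$ even, and $S_1$ of those with $i$ odd. For $\varepsilon=0,1$, the union of $f[A_{S_\varepsilon}]$ contains $Y\cap I_{S_\varepsilon}$, which is not in $\I$. So $g[A_{S_0}]$ and $g[A_{S_1}]$ are both unbounded.
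\end{proof}

\begin{lemma}\label{orthogonal}
Let $S_0$ and $S_1$ be disjoint, and let $g,h:\I\to Q$. Then $\down g[A_{S_0}]\cap\down h[A_{S_1}]$ is bounded in $Q$.
\end{lemma}

\begin{proof}
For every $x$ in this set and every $\kappa\in K$,
\[
x_\kappa\subseteq(I_{S_0}\cup E_{g_\kappa})\cap(I_{S_1}\cup E_{h_\kappa})\subseteq E_{g_\kappa}\cup E_{h_\kappa}.
\]
The last set does not depend on $x$, and it belongs to $\I$ by Lemma \ref{rigid}.
\end{proof}

\begin{lemma}\label{thin}
Let $S_0$ and $S_1$ be disjoint. Every unbounded set $B\subseteq Q$ has an unbounded subset $B'$ such that $Q_{B'}$ does not detect both $S_0$ and $S_1$.
\end{lemma}

\begin{proof}
We use the following observation.
\begin{quote}
$(*)$ If $D\subseteq Q$, $g:\I\to Q_D$, and $g[A_S]$ is unbounded in $Q_D$, then $D\cap\down g[A_S]$ is unbounded in $Q$.
\end{quote}
Indeed, each $g(e)$ is the supremum of the members of $D$ below it. So an upper bound $u$ of $D\cap\down g[A_S]$ would be an upper bound of $g[A_S]$, and so would the element $\rho_D(u)$ of $Q_D$.

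If $Q_B$ does not detect $S_1$, take $B':=B$. Otherwise, let $h:\I\to Q_B$ witness that it does, and set $B':=B\cap\down h[A_{S_1}]$. By $(*)$, the set $B'$ is unbounded. Suppose that $Q_{B'}$ detects $S_0$, by means of a map $g$. By $(*)$ again, $B'\cap\down g[A_{S_0}]$ is unbounded. This set is contained in $\down g[A_{S_0}]\cap\down h[A_{S_1}]$, which contradicts Lemma \ref{orthogonal}.
\end{proof}

Now assume that $Q$ detects $\omega$. By Lemma \ref{twosets}, it detects two disjoint sets $S_0$ and $S_1$. Let $\mathcal B$ be the family of sets $B\subseteq Q$ such that $Q_B$ does not detect both of them. By Lemma \ref{thin}, each unbounded subset of $Q$ contains an unbounded set $B\in\mathcal B$. Its image under $\rho_B$ contains $B$, and so is unbounded in $Q_B$. Lemma \ref{represent} gives
\[
Q\ret\two^Q\times\prod_{B\in\mathcal B}Q_B .
\]
Thus the posets $Q_B$, together with copies of $\two$, form a representation of $Q$. No member of this representation detects both $S_0$ and $S_1$. By Lemma \ref{basic}, $Q$ is a retract of none of them. So $Q$ is not irreducible, and (2) is proved.

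\bigskip
\noindent{\bf Part 2:} Proof of statement (3) of Proposition \ref{detect}.

\medskip
Let $Q\subseteq\I$, and let $r$ be a retraction of $\I$ onto $Q$.

\begin{lemma}\label{norm}
If the set $B:=\{X\in Q:\|X\|\le c\}$ is unbounded for some $c<\omega$, then $Q$ detects $\omega$.
\end{lemma}

\begin{proof}
The set $Y:=\bigcup B$ does not belong to $\I$. For each $e\in Y$, choose $b_e\in B$ containing $e$. Take $n_0<n_1<\cdots$ as in (\ref{positive}) for $Y$. Since $[0,s_{n_i})$ has fewer than $k_{n_i}$ subsets, there are sets $Y_i\subseteq Y\cap I_{n_i}$ and $t_i\subseteq[0,s_{n_i})$ such that
\[
|Y_i|>k_{n_i}^{\,i}\qquad\text{and}\qquad b_e\cap[0,s_{n_i})=t_i\quad\text{for all }e\in Y_i.
\]
These conditions survive when we pass to a subsequence and renumber. By compactness of $\{0,1\}^\omega$, we may therefore assume that the $t_i$ converge to a set $t$, and that $t_{i+1}$ agrees with $t$ on $[0,s_{n_i})$ for every $i$. Each $t_i$ has norm at most $c$, and hence so does $t$.

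We check that $W:=\bigcup_it_i$ belongs to $\I$. Fix $m$, and let $i$ be least such that $n_i>m$. If $i'<i$, then $t_{i'}\cap I_m$ is empty. If $i'>i$, then $t_{i'}\cap I_m=t\cap I_m$. So $W\cap I_m\subseteq t_i\cup t$, and $|W\cap I_m|\le2k_m^{\,c}$.

Let $Z:=\bigcup_iY_i$, and note that $Z\notin\I$. For $X\in\I$, set
\[
h(X):=\bigcup\{b_e:e\in X\cap Z\}.
\]
If $e\in Z$ lies in a block later than $I_m$, then $b_e\cap I_m\subseteq W$. The number of elements of $X$ in the blocks $I_0,\dots,I_m$ is at most $s_m+k_m^{\|X\|}\le k_m^{\|X\|+2}$. Therefore
\[
|(h(X)\setminus W)\cap I_m|\le k_m^{\|X\|+2+c}\qquad\text{for all }m,
\]
and so $h(X)\in\I$. The map $g:=r\circ h:\I\to Q$ satisfies $g(e)=b_e$ for $e\in Z$. The union of $g[A_\omega]$ thus contains $Z$, so $g[A_\omega]$ is unbounded.
\end{proof}

Suppose now that $Q$ is irreducible, has more than one element, and does not detect $\omega$. By Lemma \ref{norm}, the supremum $d_c$ in $Q$ of $\{X\in Q:\|X\|\le c\}$ exists for each $c<\omega$. We have $d_0\le d_1\le\cdots$, and $X\le d_{\|X\|}$ for every $X\in Q$. So $D:=\{d_c:c<\omega\}$ is cofinal in $Q$, and every bounded subset of $D$ is finite. Hence the retract $Q_D$ consists of $D$ and the least element of $Q$. It is a finite chain or a chain of type $\omega$.

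The map $X\mapsto d_{\|X\|}$ from $Q$ to $Q_D$ lies above the identity, so it sends unbounded sets to unbounded sets. By Lemma \ref{represent}, $Q\ret\two^Q\times Q_D$. Irreducibility gives $Q\ret\two$ or $Q\ret Q_D$. Thus $Q$ is a finite chain or has type $\omega$. In the first case Lemma \ref{represent} gives $Q\ret\two^Q$, and so $Q\cong\two$. This proves (3), and completes the proof of Theorem \ref{ideal}.\qed

\medskip
For an infinite set $S\subseteq\omega$, let $\I(S):=\{X\in\I:X\subseteq I_S\}$. This is a retract of $\I$, by the map $X\mapsto X\cap I_S$.

\begin{corollary}\label{many}
Let $S$ and $S'$ be infinite subsets of $\omega$. The variety $\Var(\I(S))$ is not generated by its irreducible members. It is contained in $\Var(\I(S'))$ if and only if $S\setminus S'$ is finite. Thus the non-zero part of $\Power(\omega)/Fin$ embeds in the order varieties of lattices which are not generated by their irreducible members.
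\end{corollary}

\begin{proof}
The lattice $\I(S)$ detects every infinite subset of $S$, and hence detects $\omega$. The first assertion follows from Lemma \ref{basic} and Proposition \ref{detect}(2).

If $S\setminus S'$ is finite, then $\I(S)$ is isomorphic to the product of $\I(S\cap S')$ and a finite power of $\two$. So it belongs to $\Var(\I(S'))$.

If $S\setminus S'$ is infinite, then $\I(S)$ detects it. On the other hand, any map $f:\I\to\I(S')$ satisfies $f(e)\subseteq E_f$ for all $e\in I_{S\setminus S'}$. By Lemma \ref{rigid}, $\I(S')$ does not detect $S\setminus S'$. By Lemma \ref{basic}, no member of its variety does.
\end{proof}

The lattice $\I$ does not have the chain-gap property, and both of our examples contain infinite chains. We have not settled the following cases.

\begin{problem}
Does every poset of finite height have a representation by irreducibles? Does every lattice with the chain-gap property have one? In particular, is there such a representation for the lattice built from a Sierpinskization in \cite{D-L-P}?
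\end{problem}

\end{document}
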